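\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin = 3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Left-orderability and Bifoliated Planes]{A Short Proof of Left-orderability for Groups Acting on Bifoliated Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Camargo-Rios and Lu that the homeomorphisms of a bifoliated plane preserving both oriented foliations form a left-orderable group. The proof orders the leaves of one foliation by the sign of a winding number. This relation is transitive because the angles of a Euclidean triangle add up to $\pi$. Only elementary covering space theory is used, and the argument applies to every group of orientation-preserving homeomorphisms of the plane that preserves a single oriented foliation.
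\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-order} on a group is a linear order such that $g<h$ implies $fg<fh$ for all $f$, and a group that has one is \emph{left-orderable}. The usual way to find a left-order is to make the group act faithfully on a linearly ordered set. The groups in this paper act on a plane, and we will show that the plane itself can serve as that set.

\begin{definition}
A \emph{bifoliated plane} is a triple $(P,\F_1,\F_2)$, where $P$ is a topological plane and $\F_1,\F_2$ are transverse $C^0$ foliations of $P$ by properly embedded lines.
\end{definition}

As usual, transversality means that each point has a chart in which $\F_1$ is horizontal and $\F_2$ is vertical. We fix an orientation of each foliation, and write $\Aut^+(P)$ for the group of homeomorphisms of $P$ that preserve each of the two oriented foliations. Our purpose is to give a simpler proof of the following result.

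\begin{theorem}[Camargo-Rios--Lu \cite{CL}]\label{theorem: main}
For every bifoliated plane $(P,\F_1,\F_2)$, the group $\Aut^+(P)$ is left-orderable.
\end{theorem}

The only earlier proof we know is that of \cite{CL}, which is also presented in \cite{Camargo}. It works in the two leaf spaces, which need not be Hausdorff. Each foliation is used to order the cataclysms (maximal families of pairwise non-separated leaves) of the other. A result of Zhao \cite{Zhao}, proved by counting cusps along broken paths, then orders the ends of the leaf spaces. The action on the ends may have a kernel, which is ordered by embedding it in a product of copies of $\mathrm{Homeo}^+(\R)$, and an extension argument finishes the proof.

The proof below needs none of these steps, and makes no use of the topology of the leaf spaces. Its one outside tool is the lifting criterion for covering maps. The second foliation serves only to show that $\Aut^+(P)$ preserves the orientation of $P$, so we obtain a more general statement:

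\begin{theorem}\label{theorem: one}
Let $\F$ be an oriented $C^0$ foliation of a plane $P$ by properly embedded lines. Let $G$ be the group of orientation-preserving homeomorphisms of $P$ that preserve $\F$ and its orientation. Then the set of leaves of $\F$ and the set $P$ both carry $G$-invariant linear orders, and $G$ is left-orderable.
\end{theorem}

\begin{remark}
The hypothesis on the orientation of $P$ cannot be dropped: the reflection $z\mapsto\bar z$ has order two and preserves the oriented horizontal foliation of $\CC$.
\end{remark}

Here is the idea. Identify $P$ with $\CC$. For points $x,y$ on different leaves, the foliation selects a real value $\theta(x,y)$ of the argument of $y-x$. The numbers $\theta(x,y)$ and $\theta(y,x)$ differ by an odd multiple of $\pi$, so one of them is larger, and this decides which of the two leaves comes first.

Several ingredients have precedents. Ordering a set by the sign of an almost additive integer index is the method of Dicks--\v{S}uni\'c \cite{DS} for vertices of trees, and of Zhao \cite{Zhao} for ends of leaf spaces. Our index is a close relative of the Poincar\'e--Hopf index of two leaves of a smooth planar foliation, described by Le Roux \cite[Section 0]{LeRoux}, who also records its invariance and its almost additivity. That index is defined by straightening the two leaves, and it can vanish. Ours needs no straightening and is always odd. Schuback \cite{Schuback} defines a related index for lines transverse to a $C^0$ foliation. There, as here, ordered pairs of points on a leaf stand in for tangent vectors; spaces of such pairs also appear in \cite{BFM}. Finally, comparing half-leaves by the way they leave a large disk is the idea behind the circle at infinity of Mather \cite{Mather} and Bonatti \cite{Bonatti}. We use no result from these papers.

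\subsection*{Outline}
Section \ref{section: prelim} recalls what we need about arguments (Subsection \ref{subsection: arguments}) and constructs the function $\theta$ (Subsection \ref{subsection: angle}). In Section \ref{section: main} we define the index of two leaves and prove Theorems \ref{theorem: one} and \ref{theorem: main}.

\section{Preliminaries}\label{section: prelim}

Throughout, $\F$ and $G$ are as in Theorem \ref{theorem: one}, and we identify $P$ with $\CC$ by an arbitrary homeomorphism.

\subsection{Arguments}\label{subsection: arguments}

We recall the lifting criterion \cite[Propositions 1.33 and 1.34]{Hatcher}. Let $p\colon (E,e)\to (Z,z)$ be a covering map and let $f\colon (S,s)\to (Z,z)$ be continuous, with $S$ path-connected and locally path-connected. Then $f$ has a continuous lift $(S,s)\to(E,e)$ if and only if $f_*\pi_1(S,s)\subset p_*\pi_1(E,e)$, and this lift is unique.

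An \emph{argument} of a continuous map $f\colon S\to\CC\setminus\{0\}$ is a continuous function $a\colon S\to\R$ with $f=|f|e^{ia}$. For $S$ as above, an argument exists as soon as $f$ has winding number zero along every loop. On a connected space, two arguments of $f$ differ by a constant in $2\pi\Z$. Let
\[
X=\{(x,y)\in P\times P : x\neq y\}.
\]
For $S\subset X$, an \emph{argument on $S$} will mean an argument of the map $(x,y)\mapsto y-x$ restricted to $S$.

\subsection{Angle functions on foliated planes}\label{subsection: angle}

We write $\F(y)$ for the leaf through $y$, and $\F^+(y)$ for the positive half-leaf starting at $y$, with $y$ included. A \emph{box} is an open set $B\subset P$ with a homeomorphism onto an open rectangle $I\times J$, under which the components of the intersections of leaves with $B$ become the segments $I\times\{u\}$, oriented from left to right. These components are the \emph{plaques} of $B$. By the definition of an oriented foliation, boxes cover $P$.

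To each leaf $l$ and each box $B$ we associate a subset of $X$:
\begin{align*}
Y_l&=\{(x,y) : y\in l,\ x\in P\setminus\F^+(y)\},\\
W_B&=\{(x,y) : x \text{ comes strictly before } y \text{ on a plaque of } B\}.
\end{align*}
The sets $Y_l$ are pairwise disjoint, and their union $Y=\{(x,y): x\notin\F^+(y)\}$ contains every $W_B$.

\begin{lemma}\label{lemma: simply connected}
Each of the sets $W_B$ and $Y_l$ is connected and admits an argument.
\end{lemma}

\begin{proof}
It suffices to show that each is homeomorphic to a simply connected open subset of $\R^3$. In the coordinates of $B$, the set $W_B$ is the convex set $\{(s,t,u)\in I\times I\times J: s<t\}$.

A positive parametrization $\gamma\colon\R\to l$ identifies $Y_l$ with
\[
U=\{(x,t)\in\CC\times\R : x\notin\gamma([t,\infty))\},
\]
which is open because $\gamma$ is a proper embedding. Let $K\subset U$ be compact, and let $D$ be a closed round disk containing its projection to $\CC$. For large $T$, properness gives $D\times\{T\}\subset U$. Increasing $t$ never takes a point out of $U$, so we can push $K$ upward, inside $U$, into the convex set $D\times\{T\}$. Applying this to pairs of points and to loops shows that $U$ is path-connected and simply connected.
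\end{proof}

\begin{definition}
An \emph{angle function} is a function $\theta\colon Y\to\R$ that restricts to an argument on every $Y_l$ and on every $W_B$.
\end{definition}

We do not ask that $\theta$ be continuous on all of $Y$. As an example, for the horizontal foliation oriented to the right, the value of the argument of $y-x$ in $(-\pi,\pi)$ is an angle function. In general we must choose one argument for each leaf, coherently across boxes. This is possible because the plane is simply connected.

\begin{lemma}\label{lemma: angle}
An angle function exists, and any two differ by a constant.
\end{lemma}

\begin{proof}
Let $E$ be the set of pairs $(y,a)$, where $y\in P$ and $a$ is an argument on $Y_{\F(y)}$. We make the projection $E\to P$ into a covering map. Let $B$ be a box and $b$ an argument on $W_B$. For $y\in B$, the pairs of $W_B$ lying on the plaque of $y$ form a nonempty connected subset of $Y_{\F(y)}$. Hence exactly one argument $a_y$ on $Y_{\F(y)}$ agrees with $b$ on these pairs. This defines a section $\sigma_b(y)=(y,a_y)$ over $B$, and the images of the sections $\sigma_{b+2\pi k}$, $k\in\Z$, partition the part of $E$ over $B$.

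Suppose that two such sections $\sigma_b,\sigma_{b'}$, over boxes $B,B'$, agree at $y$. Take a box $B''$ with $y\in B''\subset B\cap B'$. The arguments $b,b'$ agree somewhere on the connected set $W_{B''}\subset W_B\cap W_{B'}$, hence everywhere on it, so $\sigma_b=\sigma_{b'}$ on $B''$. The sets $\sigma_b(B)$ are therefore a basis for a topology in which $E\to P$ is a covering map.

Since $P$ is simply connected, there is a continuous global section $y\mapsto(y,a_y)$. Over each box $B$ it equals some $\sigma_b$. Thus $a_y$ is constant along plaques, and hence along leaves. Setting $\theta=a_y$ on $Y_{\F(y)}$ gives an angle function, since $\theta=b$ on $W_B$.

The difference of two angle functions is a constant $c(l)$ on each $Y_l$. It is also constant on each $W_B$, so $y\mapsto c(\F(y))$ is constant on each box, and therefore on $P$.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}}\label{section: main}

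Fix an angle function $\theta$. We use it to attach an odd integer to each pair of leaves, and then show that this integer is invariant and almost additive.

\begin{definition}
The \emph{index} of two distinct leaves $l,m$ is
\[
n(l,m)=\frac{\theta(x,y)-\theta(y,x)}{\pi},\qquad x\in l,\ y\in m.
\]
\end{definition}

The right-hand side is an odd integer, because $y-x$ and $x-y$ point in opposite directions. It is continuous on the connected set $l\times m$, because $l\times m\subset Y_m$ and $m\times l\subset Y_l$. So it does not depend on $x$ and $y$. By Lemma \ref{lemma: angle} it does not depend on $\theta$ either. Clearly $n(m,l)=-n(l,m)$.

\begin{lemma}\label{lemma: invariance}
For all $g\in G$ and all distinct leaves $l,m$, we have $n(gl,gm)=n(l,m)$.
\end{lemma}

\begin{proof}
Consider the map
\[
q\colon X\to\CC\setminus\{0\},\qquad q(x,y)=\frac{g(y)-g(x)}{y-x}.
\]
The fundamental group of $X\cong\CC\times(\CC\setminus\{0\})$ is generated by a loop in which $y$ circles once around a fixed $x$. As $g$ preserves orientation, the numerator and denominator of $q$ have the same winding number along this loop. Hence $q$ has an argument $\delta\colon X\to\R$. Since $q(x,y)=q(y,x)$, the difference $\delta(x,y)-\delta(y,x)$ is constant. It changes sign when $x$ and $y$ are exchanged, so it is zero.

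The homeomorphism $g\times g$ takes each $Y_l$ to $Y_{gl}$ and each $W_B$ to $W_{gB}$. Therefore $\theta'(x,y)=\theta(gx,gy)-\delta(x,y)$ is also an angle function. Computing the index with $\theta'$, we get
\[
\pi\, n(l,m)=\theta'(x,y)-\theta'(y,x)=\theta(gx,gy)-\theta(gy,gx)=\pi\, n(gl,gm).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma: triangle}
Any three distinct leaves satisfy $|n(l_1,l_2)+n(l_2,l_3)+n(l_3,l_1)|\leq 1$.
\end{lemma}

\begin{proof}
Take a closed round disk $D$ meeting all three leaves. By properness, the oriented leaf $l_i$ has a last point $p_i$ in $D$. The points $p_1,p_2,p_3$ are distinct and lie on the circle $\partial D$, so they span a non-degenerate Euclidean triangle (Figure \ref{fig: triangle}). Let $\alpha_i$ be its angle at $p_i$, with indices taken modulo $3$.

The side opposite $p_i$ lies in $D\setminus\{p_i\}$, so it misses $\F^+(p_i)$. Thus $x\mapsto\theta(x,p_i)$ is a continuous argument of $p_i-x$ along this side, which gives
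\[
|\theta(p_{i-1},p_i)-\theta(p_{i+1},p_i)|=\alpha_i .
\]
We compute the three indices at the points $p_i$ and group the six terms by their second variable:
\[
\pi\,\Big|\sum_i n(l_i,l_{i+1})\Big|
=\Big|\sum_i\big(\theta(p_{i-1},p_i)-\theta(p_{i+1},p_i)\big)\Big|
\leq\alpha_1+\alpha_2+\alpha_3=\pi.\qedhere
\]
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0) circle (1.4);
\coordinate (a) at (90:1.4);
\coordinate (b) at (205:1.4);
\coordinate (c) at (335:1.4);
\draw[dashed] (a)--(b)--(c)--cycle;
\draw[thick,->] (a) .. controls (0,2.2) and (1,1.6) .. (1.7,2.1) node[right] {$\F^+(p_1)$};
\draw[thick,->] (b) .. controls (-2.1,-0.9) and (-2,0.2) .. (-2.9,0.2) node[left] {$\F^+(p_2)$};
\draw[thick,->] (c) .. controls (2.1,-0.9) and (2.2,0) .. (3,-0.3) node[right] {$\F^+(p_3)$};
\fill (a) circle (1.6pt);
\fill (b) circle (1.6pt);
\fill (c) circle (1.6pt);
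\node at (-0.3,1.65) {$p_1$};
\node at (-1.45,-0.95) {$p_2$};
\node at (1.45,-0.95) {$p_3$};
\node at (1.55,0.8) {$D$};
\end{tikzpicture}
\caption{Each half-leaf $\F^+(p_i)$ meets $D$ only at $p_i$.}
\label{fig: triangle}
\end{figure}

\begin{proof}[Proof of Theorem \ref{theorem: one}]
For distinct leaves, set $l<m$ if $n(l,m)>0$. Since the index is odd and antisymmetric, exactly one of $l<m$ and $m<l$ holds. If $l_1<l_2$ and $l_2<l_3$, then the three leaves are distinct, and Lemma \ref{lemma: triangle} gives
\[
n(l_1,l_3)\geq n(l_1,l_2)+n(l_2,l_3)-1\geq 1 .
\]
So $<$ is a linear order on the set of leaves. It is $G$-invariant by Lemma \ref{lemma: invariance}.

For points of $P$, set $x<y$ if $\F(x)<\F(y)$, or if $x$ comes strictly before $y$ on a common leaf. This is a $G$-invariant linear order on $P$.

The last step is classical (see \cite{Conrad}). Fix a sequence $(z_k)_{k\geq1}$ that is dense in the plane. An element $g\in G$ is determined by the sequence $(g(z_k))_{k\geq 1}$, and we order these sequences lexicographically: $g<h$ if $g(z_k)<h(z_k)$ for the least $k$ with $g(z_k)\neq h(z_k)$. Composing $g$ and $h$ on the left with $f\in G$ changes neither this $k$ nor the inequality. Hence we have a left-order on $G$.
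\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Consider the charts of $P$ in which $\F_1$ is horizontal and oriented to the right, and $\F_2$ is vertical and oriented upward. They cover $P$. Their transition maps are locally of the form $(s,t)\mapsto(u(s),v(t))$ with $u$ and $v$ increasing, so they define an orientation of $P$. Every element of $\Aut^+(P)$ permutes these charts, and so preserves this orientation. Thus $\Aut^+(P)$ is a subgroup of the group $G$ of Theorem \ref{theorem: one} for $\F=\F_1$, and the left-order of $G$ restricts to it.
\end{proof}

\end{document}
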